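\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{times}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{thmLC}{Theorem (Lin and Chern \cite[Theorem 1.1]{LC})}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title{The critical curve and the order of the phase transition in
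antiferromagnetic spin-1 Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Chern proved that the ground state of a trapped antiferromagnetic
spin-1 condensate with magnetization $M$ acquires its third component at a
critical quadratic Zeeman energy $q_c(M)$. They left open whether $q_c$ is
continuous and increasing, and whether ground states are unique for
$q\ge q_c$. We answer these questions for their class of traps. The function
$q_c$ is always continuous, and it lies between two explicit Schr\"odinger
eigenvalues. For weak spin interaction the upper bound is attained, $q_c$ is
analytic and strictly increasing, and the ground state is unique for all
$0<M<1$ and $q\ge0$. For strong interaction in a harmonic trap the lower bound
is asymptotically exact, and two-component and three-component ground states
coexist at $q_c$. Such coexistence occurs in every trap for suitable
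parameters. Finally, there are smooth traps for which $q_c$ is not monotone,
and others for which uniqueness fails for all large $q$.
\end{abstract}

\tableofcontents

\section{Introduction}

In an optical trap, the three hyperfine components of a spin-1 Bose-Einstein
condensate exchange atoms while the atom number and the magnetization $M$ stay
fixed. If the spin interaction is antiferromagnetic, the middle component of
the ground state is empty in a weak magnetic field. It becomes populated once
the quadratic Zeeman energy $q$ passes a threshold. This passage from a
two-component (2C) to a three-component (3C) state was computed in
\cite{ZYY,LB}, measured in \cite{Jacob}, and proved by Lin and Chern \cite{LC}.

Their theorem produces the threshold $q_c(M)$ for one $M$ at a time, and
\cite[Section 4.2]{LC} lists what it leaves undecided. Simulations suggest that
$q_c$ is continuous and strictly increasing, with $q_c(0^+)=0$; the only fact
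in this direction reported there is that $q_c$ stays bounded as $M\to1$
\cite{Lin}. Uniqueness of the ground state is left open for all $q\ge q_c(M)$.
In particular, different simulations disagree on whether a 3C ground state
exists at $q=q_c(M)$. These questions are the subject of this paper.

Two approximate models indicate what to expect. In the single-mode
approximation, where all components share one profile, the transition is
continuous and its location is explicit \cite{ZYY}. In the Thomas-Fermi
approximation, where the kinetic energy is dropped, the condensate separates
into domains \cite{MAK,Mat}, and in a uniform system this happens before the 2C
state loses its stability \cite{SWM}. The closest rigorous work is that of
Chern, Chou and Shieh \cite{CCS}. For a box with $V=0$ and $c_s\le c_n$, they
determine the Thomas-Fermi phase diagram and derive a sharp-interface limit.
The recent classification of ground states in \cite{WZ} concerns ferromagnetic
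couplings without a Zeeman term. We work with the full trapped model.

\subsection{Mean-field model}

We use the reduced model of \cite[Section 1.2]{LC}. A state is a triple of
amplitudes $\bu=(u_1,u_0,u_{-1})$ on $\R^3$, with energy
\begin{align*}
\E_q[\bu]=\int\Big\{&|\na\bu|^2+V|\bu|^2+c_n|\bu|^4\\
&+c_s\big[2u_0^2(u_1-u_{-1})^2+(u_1^2-u_{-1}^2)^2\big]+q(u_1^2+u_{-1}^2)\Big\}.
\end{align*}
The class $\A_M$ consists of the states of finite energy with all $u_j\ge0$ and
\[
\mathcal N[\bu]:=\int|\bu|^2=1,\qquad \mathcal M[\bu]:=\int(u_1^2-u_{-1}^2)=M.
\]
The ground states are the minimizers of $\E_q$ on $\A_M$, and they form the set
$\G_{M,q}$. Our standing assumptions are those of \cite{LC}:
\begin{enumerate}[label=(A\arabic*)]
\item $V\in L^\infty_{loc}(\R^3)$, $V\ge0$, and $V(x)\to\infty$ as $|x|\to\infty$;
\item $c_n>0$, $c_s>0$ and $q\ge0$.
\end{enumerate}
Unless stated otherwise, $0<M<1$. We put $\ga=c_s/c_n$.

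\subsection{Main theorems}

Among the states in $\A_M$ with $u_0\equiv0$ there is a unique minimizer
$\bz=\bz^M=(z_1,0,z_{-1})$, and it does not depend on $q$. Our starting point
is the following result.

\begin{thmLC}
There is $q_c(M)\in(0,\infty)$ such that $\G_{M,q}=\{\bz\}$ for $q<q_c(M)$,
while every ground state has three nonzero components for $q>q_c(M)$.
\end{thmLC}

By continuity, $\bz$ is also a ground state at $q_c$. We call the transition
\emph{discontinuous} if there is a 3C ground state at $q_c$ as well. Comparing
energies shows that $\int u_0^2$ is nondecreasing in $q$ along ground states,
so in that case it jumps at $q_c$.

Write $n=z_1^2+z_{-1}^2$, $m=z_1^2-z_{-1}^2$ and $P=c_nn^2+c_sm^2$. Let
$\mu,\la$ be the Lagrange multipliers of $\bz$ at $q=0$:
\begin{equation}\label{zeq}
(-\Delta+V+2c_nn\pm2c_sm)z_{\pm1}=(\mu\pm\la)z_{\pm1}.
\end{equation}
Let $e(U)$ denote the lowest eigenvalue of $-\Delta+V+U$, and define
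\begin{gather*}
\La_-=e\big(2\sqrt{c_nP}\big)-\mu,\qquad
\La_+=e\big(2c_nn+2c_s(z_1-z_{-1})^2\big)-\mu,\\
q_*=\sqrt{\mu^2+\la^2/\ga}-\mu .
\end{gather*}
These numbers depend only on the two-component problem. Finally, let $\phi$ be
the positive minimizer of $\int(|\na f|^2+Vf^2+c_nf^4)$ under $\int f^2=1$, and
let $\phi_1$ be the one with $c_n+c_s$ in place of $c_n$. Put
$H_\phi=-\Delta+V+2c_n\phi^2-e(2c_n\phi^2)$.

\begin{thm}[Arbitrary parameters]\label{T1}~
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $0<q_*\le\La_-\le q_c\le\La_+$. If $q_c<\La_+$, the transition is
discontinuous.
\item The function $q_c$ is continuous on $(0,1)$, and
\begin{align*}
\lim_{M\to0}\frac{q_c(M)}{M^2}&=\frac1{4\ip{\phi}{(H_\phi+4c_s\phi^2)^{-1}\phi}},\\
\lim_{M\to1}q_c(M)&=\tfrac12\big[e\big(2(c_n+c_s)\phi_1^2\big)
-e\big(2(c_n-c_s)\phi_1^2\big)\big].
\end{align*}
\end{enumerate}
\end{thm}

\begin{thm}[Weak spin interaction]\label{T2}
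Given $V$ and $c_n$, there is $c_*>0$ such that the following holds for
$0<c_s<c_*$. For every $M\in(0,1)$ and every $q\ge0$ the ground state is
unique. Moreover $q_c=\La_+$, this function is real-analytic with $q_c'>0$ on
$(0,1)$, and, uniformly in $M$,
\[
q_c(M)=2c_s\big(1-\sqrt{1-M^2}\big)\Big(\int\phi^4+O(c_s)\Big).
\]
\end{thm}

The leading term is the single-mode formula of \cite{ZYY}. For strong
interaction the picture is different.

\begin{thm}[Strong interaction]\label{T3}
Fix $V$ and the ratio $\ga>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all large $c_n$ there is a nonempty open interval of values of $M$ on
which the transition is discontinuous.
\item Suppose that $C^{-1}|x|^p-C\le V\le C(1+|x|^p)$ for some $p,C>0$. Then
for each $M\in(0,1)$ the transition is discontinuous for all large $c_n$, and
$q_c/q_*\to1$ as $c_n\to\infty$.
\item Suppose that $V$ is continuous, homogeneous of degree $p>0$, and positive
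away from $0$. If $0<M_1<M_2<1$, then $q_c(M_1)<q_c(M_2)$ for all large $c_n$.
\end{enumerate}
\end{thm}

Thus both scenarios discussed in \cite[Section 4.2.3]{LC} occur, in every trap.
The last theorem shows that monotonicity, and uniqueness above the threshold,
do not follow from (A1) and (A2).

\begin{thm}[Counterexamples]\label{T4}
Let $c_n,c_s>0$ be arbitrary.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For any $0<M_1<M_2<1$ there is a smooth $V$ satisfying \textup{(A1)} for
which $q_c(M_1)>q_c(M_2)$.
\item For any $M\in(0,1)$ there is a smooth even $V$ satisfying \textup{(A1)}
such that, for all large $q$, no ground state is even. In particular, ground
states are not unique.
\end{enumerate}
\end{thm}

Section \ref{S2} fixes notation and recalls what we need from \cite{LC}.
Section \ref{S3} derives an energy identity and the bounds on $q_c$. The
theorems are proved in Section \ref{S4}, which ends with the questions that
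remain. A spectral lemma on double wells is proved in the appendix.

\section{Preliminaries}\label{S2}

\subsection{Notation}

The norm and inner product of $L^2$ are $\|\cdot\|$ and $\ip{\cdot}{\cdot}$.
Operators are understood as quadratic forms on the space $X$ with norm
$\|f\|_X^2=\int(|\na f|^2+(1+V)f^2)$. This space embeds in $L^6$, and compactly
in $L^2$ and $L^4$. For $U\in L^2$ the eigenvalue $e(U)$ is simple and has a
positive normalized eigenfunction. The eigenvalue, the eigenfunction (in $X$)
and the gap above $e(U)$ depend continuously on $U\in L^2$. Pairing with this
eigenfunction shows that
\begin{equation}\label{super}
0\le f\in X,\quad f\not\equiv0,\quad(-\Delta+V+U)f\ge\kappa f
\quad\Longrightarrow\quad e(U)\ge\kappa,
\end{equation}
with equality if $f$ solves the equation.

For a state $\bu$ we write
\[
n_\bu=|\bu|^2,\quad m_\bu=u_1^2-u_{-1}^2,\quad
s=\frac{u_1+u_{-1}}{\sqrt2},\quad w=\frac{u_1-u_{-1}}{\sqrt2}.
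\]
Then $m_\bu=2sw$, and the quartic part of the energy density is
\begin{equation}\label{quartic}
c_nn_\bu^2+c_sm_\bu^2+4c_su_0^2w^2 .
\end{equation}
For $\bu=\bz$ we write $\sigma,\omega$ in place of $s,w$.

\subsection{Basic properties}

The next proposition collects Theorems 2.1 and 2.6, Corollaries 2.2 and 2.3,
Lemmas 2.4 and 3.4, and Proposition 3.5 of \cite{LC}, together with a result
of \cite{LC0}.

\begin{prop}\label{known}~
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $0\le M\le1$ ground states exist, $\bz^M$ is well defined, and
$\bz^M\in\G_{M,0}$.
\item Let $0<M<1$ and $\bu\in\G_{M,q}$. Then $\bu$ is $C^1$, $0<u_{-1}<u_1$,
and either $u_0\equiv0$ or $u_0>0$. There are $\mu_\bu\in\R$ and $\la_\bu>0$
with
\begin{equation}\label{EL}
\begin{aligned}
\big(-\Delta+V+2c_nn_\bu+2c_s(u_0^2\pm m_\bu)+q-\mu_\bu\mp\la_\bu\big)u_{\pm1}
&=2c_su_0^2u_{\mp1},\\
\big(-\Delta+V+2c_nn_\bu+4c_sw^2-\mu_\bu\big)u_0&=0 .
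\end{aligned}
\end{equation}
\item Let $\bu^k$ be nonnegative states with $\mathcal N[\bu^k]\to1$,
$\mathcal M[\bu^k]\to M\in[0,1]$ and $\E_q[\bu^k]$ bounded. Then
$\liminf\E_q[\bu^k]\ge\min_{\A_M}\E_q$. If $\E_q[\bu^k]\to\min_{\A_M}\E_q$, a
subsequence converges in $X^3$ to an element of $\G_{M,q}$.
\end{enumerate}
\end{prop}

Note that $\bz^0=(\phi,0,\phi)/\sqrt2$ and $\G_{1,q}=\{\bz^1\}=\{(\phi_1,0,0)\}$.

\begin{cor}\label{compact}
Let $(M_k,q_k)\to(M,q)$ with $0<M\le1$, and let $\bu^k\in\G_{M_k,q_k}$. Then a
subsequence converges in $X^3$ to an element of $\G_{M,q}$. Moreover
$M\mapsto\bz^M$ is continuous from $[0,1]$ to $X^3$.
\end{cor}

\begin{proof}
By (c) and the uniqueness of $\bz^M$, it suffices to approximate one ground
state at $M$ by elements of $\A_{M_k}$. For $0<M<1$, multiply its components
$u_{\pm1}$ by constants. For $M=1$, and for $M=q=0$, use
$(\sqrt{1+M_k}\,f,0,\sqrt{1-M_k}\,f)/\sqrt2$ with $f=\phi_1$ and $f=\phi$
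respectively.
\end{proof}

Since $\E_q=\E_0+q-q\|u_0\|^2$ on $\A_M$, the threshold is given by
\begin{equation}\label{quot}
q_c(M)=\inf\Big\{\frac{\E_0[\bu]-\E_0[\bz]}{\|u_0\|^2}:\ \bu\in\A_M,\ u_0\not\equiv0\Big\}.
\end{equation}

\section{An Energy Identity and Some Further Properties}\label{S3}

\subsection{Expansion about a solution}

The identity below is a vector form of the energy splitting of Lassoued and
Mironescu \cite{LM}. Let $\bu$ solve \eqref{EL} with $u_{\pm1}>0$, and put
\begin{align*}
L_0&=-\Delta+V+2c_nn_\bu+4c_sw^2-\mu_\bu,\\
L&=-\Delta+V+2c_nn_\bu+q-\mu_\bu
+(2c_sm_\bu-\la_\bu)\begin{pmatrix}1&0\\0&-1\end{pmatrix}
+2c_su_0^2\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\end{align*}
Thus \eqref{EL} says that $L_0u_0=0$ and $L\bu'=0$, where $\bu'=(u_1,u_{-1})$.

\begin{lem}\label{ident}
For $d=(d_1,d_{-1})\in X^2$,
\begin{equation}\label{Lpos}
\ip d{Ld}\ge2c_s\int u_0^2\,\frac{(u_1d_{-1}-u_{-1}d_1)^2}{u_1u_{-1}}\ge0 .
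\end{equation}
For $\tilde\bu\in X^3$, with $\delta$ denoting the value at $\tilde\bu$ minus
the value at $\bu$,
\begin{multline}\label{id}
\delta\E_q-\mu_\bu\,\delta\mathcal N-\la_\bu\,\delta\mathcal M
=\ip{\tilde u_0}{L_0\tilde u_0}+\ip{\tilde\bu'}{L\tilde\bu'}\\
+c_n\|\delta n_\bu\|^2+c_s\|\delta m_\bu\|^2+4c_s\int\delta(u_0^2)\,\delta(w^2).
\end{multline}
\end{lem}

\begin{proof}
For $d\in C_c^\infty$, test the equation of $u_j$ with $d_j^2/u_j$ for
$j=\pm1$. This shows that $\ip d{Ld}$ equals the middle term of \eqref{Lpos}
plus $\sum_j\int u_j^2|\na(d_j/u_j)|^2$. Density and Fatou's lemma give
\eqref{Lpos}.

For \eqref{id}, expand \eqref{quartic} as a quadratic polynomial in $n_\bu$,
$m_\bu$, $u_0^2$ and $w^2$. The second-order terms form the last line of
\eqref{id}. The other terms add up to the increment of the quadratic form of
$L_0\oplus L$, and this form vanishes at $\bu$.
\end{proof}

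We apply this at $\bz$ with $q=0$. Put
\[
H=-\Delta+V+2c_nn-\mu,\qquad H_{\pm1}=H\pm(2c_sm-\la).
\]
Then $H_{\pm1}z_{\pm1}=0$, so $H_{\pm1}\ge0$ and $H\ge0$. For $\bu\in\A_M$,
\begin{multline}\label{idz}
\E_0[\bu]-\E_0[\bz]=\sum_{j=\pm1}\ip{u_j}{H_ju_j}+\ip{u_0}{Hu_0}\\
+\int\big\{c_n(n_\bu-n)^2+c_s(m_\bu-m)^2+4c_su_0^2w^2\big\}.
\end{multline}
Adding and subtracting the equations \eqref{zeq} gives
\begin{equation}\label{sigom}
(H+4c_s\omega^2)\sigma=\la\omega,\qquad(H+4c_s\sigma^2)\omega=\la\sigma .
\end{equation}
We also note that $\La_\pm=\inf\spec(H+W_\pm)$, where
\begin{equation}\label{Wpm}
W_+=4c_s\omega^2=2c_s\big(n-\sqrt{n^2-m^2}\big),\qquad
W_-=2c_n\big(\sqrt{n^2+\ga m^2}-n\big).
\end{equation}
Both $W_\pm$ are comparable to $m^2/n$, and $0\le W_+-W_-\le Cm^4/n^3$, with
constants depending only on $c_n$ and $c_s$.

\subsection{Pointwise bounds for the two-component state}

\begin{lem}\label{point}
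Put $n_*=\mu/(2c_n)$. Then $n\le n_*$, so that $\mu>0$. Moreover the number
$y=\la/(\ga\mu)$ satisfies $0<y\le M$, and $m\ge yn$ on $\R^3$.
\end{lem}

\begin{proof}
Since $-\Delta z_1\le(\mu+\la)z_1$ and $z_1\in L^2$, the function $z_1$ is
bounded \cite[Theorem 8.17]{GT}. Hence $\bar n=\sup n$ is finite. Put
$y_0=\la/(2c_s\bar n)>0$.

Take $k\in(0,1)$ with $k\le y_0$, and let
$f=z_{-1}-\sqrt{(1-k)/(1+k)}\,z_1$. On $\{f>0\}$ we have $m<kn$, hence
$2c_sm<\la$. Therefore
\[
0\le\ip{f_+}{H_1f_+}=\ip{f_+}{H_1f}=2\int(2c_sm-\la)z_{-1}f_+
\]
forces $f_+=0$. So $m\ge kn$, and integration gives $k\le M$. It follows that
$y_0\le M$ and $m\ge y_0n$.

Next let $0<\ve<1$ and $\eta=\big(1-\sqrt{(1-\ve)\bar n/n}\big)_+$. Test
\eqref{zeq} with $\eta z_{\pm1}$ and add. The gradient terms and the term with
$V$ are nonnegative, so
\[
\int\eta\,\big[(2c_nn-\mu)n+(2c_sm-\la)m\big]\le0 .
\]
On $\{\eta>0\}$ we have $n>(1-\ve)\bar n$ and $2c_sm>(1-\ve)\la$. Hence
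$2c_n(1-\ve)\bar n\le\mu+\ve\la$. Letting $\ve\to0$ gives $\bar n\le n_*$, and
then $y\le y_0$.
\end{proof}

\subsection{Bounds on the threshold}

The pointwise inequality \eqref{pw} below is closely related to the
Thomas-Fermi computation in \cite[Section 3.2]{CCS}. For a uniform condensate,
$q_*$ reduces to the threshold found there.

\begin{prop}\label{bounds}
We have $0<q_*\le\La_-\le q_c\le\La_+$, and
\begin{equation}\label{gap}
\La_+\ge q_*+\ga\mu y^4/8 .
\end{equation}
\end{prop}

\begin{proof}
Let $\psi\ge0$ be the normalized eigenfunction for $\La_+$. Insert $u_0=t\psi$
and $u_{\pm1}=(1-t^2/(1\pm M))^{1/2}z_{\pm1}$ in \eqref{idz}. The result is
$t^2\La_++O(t^4)$, so $q_c\le\La_+$ by \eqref{quot}.

For the lower bound, minimizing over $w$ gives, wherever $u_0>0$,
\[
(2sw-m)^2+4u_0^2w^2\ge\frac{m^2u_0^2}{s^2+u_0^2}\ge\frac{m^2u_0^2}{n_\bu}.
\]
Since $u_0^2\le n_\bu$, the integrand in \eqref{idz} is therefore at least
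\begin{equation}\label{pw}
u_0^2\,\frac{c_n(n_\bu-n)^2+c_sm^2}{n_\bu}
=u_0^2\Big(c_nn_\bu+\frac P{n_\bu}-2c_nn\Big)\ge W_-u_0^2 .
\end{equation}
Thus $\E_0[\bu]-\E_0[\bz]\ge\La_-\|u_0\|^2$, and $q_c\ge\La_-$.

Since $0<y<1$, a convex combination of $H_{\pm1}\ge0$ gives
\[
-\Delta+V+2(c_nn+yc_sm)\ge\mu+y\la .
\]
Multiply by $\theta=(1+\ga y^2)^{-1/2}<1$ and use $-\Delta+V\ge0$. By the
Cauchy-Schwarz inequality, $\theta(c_nn+yc_sm)\le\sqrt{c_nP}$. Hence
\[
\La_-\ge\theta(\mu+y\la)-\mu=\mu\big(\sqrt{1+\ga y^2}-1\big)=q_*>0 .
\]

Finally, $m\ge yn$ is equivalent to $\omega/\sigma\ge(1-\sqrt{1-y^2})/y$. By
\eqref{sigom} and \eqref{super},
\[
\La_+\ge\ga\mu\big(1-\sqrt{1-y^2}\big)\ge\ga\mu\,(y^2/2+y^4/8).
\]
As $q_*\le\ga\mu y^2/2$, this proves \eqref{gap}.
\end{proof}

\section{The Phase Transition}\label{S4}

\subsection{Proof of Theorem \ref{T1}}

For any state $\bu$ define
\[
\La(\bu)=e(2c_nn_\bu+4c_sw^2)-\frac12\sum_\pm e\big(2c_nn_\bu+2c_s(u_0^2\pm m_\bu)\big).
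\]
This function is continuous on $X^3$, and $\La(\bz^M)=\La_+(M)$ for $0<M<1$. At
$M=1$, the value $\La(\bz^1)$ is the second limit stated in the theorem.

Suppose $\bu\in\G_{M,q}$ is a 3C state. By \eqref{EL} and \eqref{super}, the
first eigenvalue in $\La(\bu)$ equals $\mu_\bu$, and the other two are at least
$\mu_\bu\pm\la_\bu-q$. Thus
\begin{equation}\label{3C}
q\ge\La(\bu)\quad\text{for every 3C ground state }\bu\in\G_{M,q}.
\end{equation}

The inequalities in (i) are in Proposition \ref{bounds}. Take ground states at
$q_k\downarrow q_c$. A subsequence converges to some $\bu\in\G_{M,q_c}$, and
$q_c\ge\La(\bu)$ by \eqref{3C}. If $q_c<\La_+$, then $\bu\ne\bz$, so $\bu$ is a
3C state. This proves (i). We split (ii) into two claims.

\begin{claim}
The function $q_c$ is continuous on $(0,1)$, and $q_c(1^-)=\La(\bz^1)$.
\end{claim}

\begin{proof}
Let $0<M<1$, $q>q_c(M)$ and $\bu\in\G_{M,q}$. Then
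$\E_0[\bu]-\E_0[\bz^M]<q\|u_0\|^2$. For $M'$ near $M$, multiply $u_{\pm1}$ by
constants to get an element of $\A_{M'}$. The strict inequality persists with
$\bz^{M'}$ in place of $\bz^M$, so $q_c(M')<q$. Hence $q_c$ is upper
semicontinuous.

Now let $M_k\to M\in(0,1]$. By Proposition \ref{bounds},
$\limsup q_c(M_k)\le\La(\bz^M)$. Pass to a subsequence with $q_c(M_k)\to q$,
and take ground states at $(M_k,q_c(M_k)+1/k)$. A further subsequence converges
to some $\bu\in\G_{M,q}$, and $q\ge\La(\bu)$ by \eqref{3C}. If $M=1$, then
$\bu=\bz^1$ and so $q=\La(\bz^1)$. If $M<1$, either $\bu=\bz^M$ and
$q\ge\La_+(M)\ge q_c(M)$, or $\bu$ is a 3C state and again $q\ge q_c(M)$.
\end{proof}

\begin{claim}
Let $f=(H_\phi+4c_s\phi^2)^{-1}\phi$. Then $q_c(M)/M^2\to1/(4\ip\phi f)$ as
$M\to0$.
\end{claim}

\begin{proof}
As $M\to0$ we have $\sigma\to\phi$ and $\omega\to0$ in $X$, and
$\mu\to e(2c_n\phi^2)$. The operator $H_\phi+4c_s\phi^2$ is strictly positive,
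so \eqref{sigom} gives $\omega/\la\to f$ in $X$. Therefore
$M/\la=2\ip\sigma{\omega/\la}\to2\ip\phi f$.

The normalized eigenfunctions $\psi_\pm$ for $\La_\pm$ tend to $\phi$ in $X$.
Pairing the first equation of \eqref{sigom} with $\psi_+$ gives
$\La_+\ip{\psi_+}\sigma=\la\ip{\psi_+}\omega$. Hence $\La_+/\la^2\to\ip\phi f$.
Since $m^2\le4n\omega^2$,
\[
0\le\frac{\La_+-\La_-}{\la^2}\le\int\frac{W_+-W_-}{\la^2}\,\psi_-^2
\le C\int\Big(\frac\omega\la\Big)^2\psi_-^2\,\frac{\omega^2}n .
\]
The right side tends to $0$, because $(\omega/\la)^2\psi_-^2$ converges in
$L^1$ while $\omega^2/n\le1$ tends to $0$ locally in measure. The claim follows
from $\La_-\le q_c\le\La_+$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Throughout this section $V$ and $c_n$ are fixed.

\begin{claim}\label{uniq}
For small $c_s$, the ground state is unique for all $0<M<1$ and $q\ge0$.
\end{claim}

\begin{proof}
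Suppose not. Then there is a sequence of parameters $(c_s,M,q)$ with $c_s\to0$,
each with two distinct ground states $\bu$ and $\tilde\bu$. We suppress the
index. The symbols $O$ and $o$ refer to this sequence, and the constants
$c,C>0$ are uniform along it. No bound on $q$ is assumed, and $M$ may approach
$0$ or $1$.

\smallskip\noindent\emph{Step 1: profiles.}
The state $(\|u_j\|\phi)_j$ lies in $\A_M$ and has the same Zeeman energy as
$\bu$. Compare the two energies and use $|\na|\bu||\le|\na\bu|$. It follows
that $\bu$ is bounded in $X^3$ and that $|\bu|$ is a minimizing sequence for
the problem defining $\phi$. Hence $|\bu|\to\phi$ in $X$.

Let $T=L_0-\inf\spec L_0$, and let $\psi$ be its positive normalized
eigenfunction. Then $\psi\to\phi$ in $X$, and
\begin{equation}\label{Tgap}
\ip f{Tf}\ge c\|f\|_X^2\qquad\text{for }f\perp\psi .
\end{equation}
If $u_0>0$, then $L_0=T$. If $\bu=\bz$, then $L_0=T+\La_+-q$ with
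$q\le q_c\le\La_+$. In both cases $L_0\ge T$ and $u_0=\|u_0\|\psi$.

In the coordinates $d_s=(d_1+d_{-1})/\sqrt2$ and $d_w=(d_1-d_{-1})/\sqrt2$,
\begin{equation}\label{Lsw}
L=T+Z+4c_s\begin{pmatrix}-w^2&sw\\ sw&u_0^2-w^2\end{pmatrix},\qquad
Z=\begin{pmatrix}\kappa&-\la_\bu\\-\la_\bu&\kappa\end{pmatrix},
\end{equation}
where $\kappa$ is a real number. Add to $L$ the nonnegative matrix
$4c_s\big(\begin{smallmatrix}w^2&-sw\\-sw&s^2\end{smallmatrix}\big)$, which
annihilates $(s,w)$. The result is the nonnegative operator
\[
T+Z+\diag(0,Y),\qquad Y=4c_s(u_0^2+s^2-w^2)\ge0,
\]
and its form vanishes at $(s,w)$. Subtract this zero value from its value at
$(\|s\|\psi,\|w\|\psi)$. Since $\la_\bu>0$ and $\ip sw\le\|s\|\|w\|$, we get
\[
\ip s{Ts}+\ip w{Tw}\le\|w\|^2\int Y\psi^2=O(c_s)\|w\|^2 .
\]
As $0<w<s$, it follows from \eqref{Tgap} that
\begin{equation}\label{shape}
s=\|s\|(\phi+o(1)),\qquad w=\|w\|(\phi+o(1))\qquad\text{in }X .
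\end{equation}

We also need the bound
\begin{equation}\label{overlap}
\ip{u_{-1}}\phi\ge c\|u_{-1}\| .
\end{equation}
Write the equation of $u_{-1}$ in \eqref{EL} as $Su_{-1}=F$, where
$F=2c_su_0^2u_1$. Let $e'$ be the lowest eigenvalue of $S$, with positive
normalized eigenfunction $\psi'$. Then $\psi'\to\phi$. If $F=0$, then $u_{-1}$
is a multiple of $\psi'$. Otherwise $e'\ip{u_{-1}}{\psi'}=\ip F{\psi'}>0$ and
$e'\|u_{-1}\|\le\|F\|$. By \eqref{shape}, $F$ is a positive multiple of a
function $\phi^3+o(1)$ in $L^2$, so $\ip F{\psi'}\ge c\|F\|$. In both cases
\eqref{overlap} follows. All these statements hold for $\tilde\bu$ too.

\smallskip\noindent\emph{Step 2: the difference of the two states.}
We may assume $\|\tilde s\|\le\|s\|$. Define
\begin{gather*}
t=\frac{\ip{\tilde s}s}{\|s\|^2}\in(0,1],\qquad
d=(d_s,d_w)=(\tilde s,\tilde w)-t(s,w),\qquad\varrho=(1-t^2)\|\tilde w\|,\\
K=\ip{\tilde u_0}{L_0\tilde u_0}+\ip d{Ld},\qquad\nu=\|\tilde u_0\|^2-\|u_0\|^2 .
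\end{gather*}
Both terms of $K$ are nonnegative, and $d_s\perp s$. Since $L(s,w)=0$, the
identity \eqref{id} reads
\begin{equation}\label{key}
K+c_n\|\delta n_\bu\|^2+c_s\|\delta m_\bu\|^2+4c_s\int\delta(u_0^2)\,\delta(w^2)=0 .
\end{equation}

Split $d=d^\parallel+d^\perp$, where both components of $d^\parallel$ are
multiples of $\psi$ and both components of $d^\perp$ are orthogonal to $\psi$.
The last term in \eqref{Lsw} is $O(c_s)$ in $L^2$. Testing $L\ge0$ on constant
vectors times $\psi$ therefore gives $Z\ge-Cc_s$. The operator $T+Z$ does not
couple $d^\parallel$ to $d^\perp$, and $\ip{d^\parallel}{Ld^\parallel}\ge0$.
Hence
\[
K\ge c\|d^\perp\|_X^2-Cc_s\|d^\parallel\|\,\|d^\perp\|_X .
\]
Moreover $\ip{d_s}\psi=o(\|d_s\|)$, by $d_s\perp s$ and \eqref{shape}. With
$\beta=\ip{d_w}\psi$, it follows that $d_s$ and $d_w-\beta\phi$ are
$O(\sqrt K)+o(|\beta|)$ in $X$.

The magnetization constraint $\ip{\tilde s}{\tilde w}=\ip sw$ can be written as
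\[
(1-t^2)\ip{\tilde s}{\tilde w}=t\ip s{d_w}+\ip{d_s}{\tilde w}.
\]
Divide by $\|\tilde s\|=(1+o(1))\,t\|s\|$, and use \eqref{shape} and
$\|\tilde w\|\le\|\tilde s\|$. This gives $\beta=\varrho+O(\sqrt K)+o(\varrho)$.
Let $r$ stand for any function of size $O(\sqrt K)+o(\varrho)$ in $X$. Then
\begin{equation}\label{dform}
d_s=r,\qquad d_w=\varrho\phi+r .
\end{equation}
The same constraint and \eqref{shape} give $\|w\|=(1+o(1))\,t\|\tilde w\|$.
Therefore
\[
\tilde w-w=d_w-(1-t)w=\frac{\varrho\,\phi}{1+t}+r,\qquad
\tilde w+w=(1+t)\|\tilde w\|(\phi+o(1)),
\]
and so
\begin{equation}\label{dW}
\delta(w^2)=\|\tilde w\|\big(\varrho\phi^2+O(\sqrt K)+o(\varrho)\big)\qquad\text{in }L^2 .
\end{equation}

Next write $\tilde u_0=t_0\psi+f$ with $f\perp\psi$. Then $\|f\|_X=O(\sqrt K)$
by \eqref{Tgap}, and
$\delta(u_0^2)=(\nu-\|f\|^2)\psi^2+f(t_0\psi+\tilde u_0)$. Since
$\|\tilde u_0\|_X\le C\|\tilde u_0\|$ by Step 1,
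\begin{equation}\label{dU}
\delta(u_0^2)=\nu\psi^2+O\big(\|\tilde u_0\|\sqrt K\big)\qquad\text{in }L^2 .
\end{equation}
Finally, the mass constraint gives
$\nu=(\|s\|^2-\|\tilde s\|^2)+(\|w\|^2-\|\tilde w\|^2)$. The first bracket lies
in $[0,1-t^2]$, and the second is $O(\varrho+\sqrt K)$. Thus
\begin{equation}\label{nu}
|\nu|\,\|\tilde w\|=O(\varrho+\sqrt K).
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
After passing to a subsequence, one of two cases holds.

In the first case $\varrho=O(\sqrt K)$. By \eqref{dW}, \eqref{dU} and
\eqref{nu}, the last term of \eqref{key} is $O(c_sK)$. So eventually $K=0$ and
$\delta n_\bu=0$. Then $\varrho=0$, $t=1$ and $d=0$. Hence $\tilde\bu=\bu$, a
contradiction.

In the second case $\varrho>0$ and $\sqrt K=o(\varrho)$. The two constraints
give $\nu=2\ip{u_{-1}+\tilde u_{-1}}{u_{-1}-\tilde u_{-1}}$. By \eqref{dform},
\[
u_{-1}-\tilde u_{-1}=(1-t)u_{-1}+\varrho(\phi+o(1))/\sqrt2 .
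\]
Together with \eqref{overlap} for both states, this shows that $\nu>0$. Put
$b=c_s\|\tilde w\|\varrho\in(0,c_s]$. From \eqref{key}, \eqref{dW} and
\eqref{dU},
\begin{equation}\label{last}
K+cb\nu\le Cb\|\tilde u_0\|\sqrt K\le Cb\|u_0\|\sqrt K+Cb\sqrt{\nu K}.
\end{equation}
Now use \eqref{Lpos}, with $u_1u_{-1}\le s^2/2$, $w\le s$ and
$u_0=\|u_0\|\psi$:
\[
K\ge4c_s\int u_0^2\Big(d_w-\frac ws\,d_s\Big)^2\ge c\,c_s\|u_0\|^2\varrho^2 .
\]
Hence $b\|u_0\|\le C\sqrt{c_sK}$. Also $b\sqrt{\nu K}\le\sqrt{c_s}\,(K+b\nu)$.
So the right side of \eqref{last} is $O(\sqrt{c_s})(K+b\nu)$. This is
impossible, because $b\nu>0$.
\end{proof}

By Claim \ref{uniq} and Theorem \ref{T1}(i), $q_c=\La_+$ for small $c_s$ and
all $M$. The following claim completes the proof of Theorem \ref{T2}.

\begin{claim}
For small $c_s$, the function $\La_+$ is real-analytic with $\La_+'>0$ on
$(0,1)$, and it has the expansion stated in Theorem \ref{T2}.
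\end{claim}

\begin{proof}
Write $M=\sin2\alpha$ and $z_{\pm1}=\cos(\pi/4\mp\alpha)\,\psi_\pm$. Then
\eqref{zeq} becomes
\[
(-\Delta+V+2c_nn\pm2c_sm)\psi_\pm=\mu_\pm\psi_\pm,\qquad\|\psi_\pm\|^2=1 .
\]
This system is polynomial in $(\psi_\pm,\mu_\pm)\in X^2\times\R^2$ and analytic
in $(c_s,\alpha)$. At $c_s=0$ it is solved by $\psi_\pm=\phi$, for every
$\alpha$. The linearization there is Fredholm of index $0$, and its kernel
consists of the $(f_\pm,a_\pm)$ with
\[
H_\phi f_\pm+2c_n\phi^2\big[(1+M)f_++(1-M)f_-\big]=a_\pm\phi,\qquad f_\pm\perp\phi .
\]
Subtracting the two equations gives $a_+=a_-$ and $f_+=f_-$. Pairing with $f_+$
then gives $f_+=0$, so the kernel is trivial.

The implicit function theorem yields a solution that is analytic in
$(c_s,\alpha)$ near $\{0\}\times[-\pi/4,\pi/4]$. By continuity, $\mu_\pm$ are
the lowest eigenvalues and $\psi_\pm>0$. For $c_s>0$ and $0<\alpha<\pi/4$, the
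identity \eqref{idz} at this solution shows that it minimizes among 2C states.
So it is $\bz^M$.

Consequently $\La_+$ extends to the analytic function
\[
G(c_s,\alpha)=e(2c_nn+4c_s\omega^2)-\tfrac12(\mu_++\mu_-).
\]
By local uniqueness, changing the sign of $\alpha$ exchanges $\psi_+$ and
$\psi_-$. Hence $G$ is even in $\alpha$ and $G(c_s,0)=0$. Also $G(0,\alpha)=0$.
In first-order perturbation theory the variations of $2c_nn$ cancel, as do the
terms $\pm2c_sm$. This leaves
$\partial_{c_s}G(0,\alpha)=4\sin^2\alpha\int\phi^4$. Therefore
\[
G=4c_s\sin^2\alpha\,\Big(\int\phi^4+c_sG_1(c_s,\alpha)\Big)
\]
with $G_1$ analytic near $\{0\}\times[-\pi/4,\pi/4]$. For small $c_s$ this
gives $\partial_\alpha G>0$ on $(0,\pi/4]$. It also gives the expansion, since
$2\sin^2\alpha=1-\sqrt{1-M^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Here $V$ and $\ga$ are fixed, and $n_*,y$ are as in Lemma \ref{point}. We show
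that a droplet of the middle component lowers the energy before $q$ reaches
$\La_+$.

\begin{claim}\label{drop}
Let $c_n\to\infty$ along a sequence. Let $M\in(0,1)$ vary along the sequence in
such a way that $\limsup y<1$. Then
\[
\mu\to\infty,\qquad(1-M)/n_*\to\infty,\qquad q_c=q_*+o(\mu).
\]
\end{claim}

\begin{proof}
By \eqref{zeq} and Lemma \ref{point}, $\int Vn\le\mu+\la M\le(1+\ga)\mu$. If
$\mu$ were bounded along a subsequence, half of the mass would lie in a fixed
ball. This contradicts $n\le\mu/(2c_n)\to0$. So $\mu\to\infty$.

Put
\[
P_*=\frac{\mu^2}{4c_n}+\frac{\la^2}{4c_s}=c_nn_*^2(1+\ga y^2),
\]
so that $\mu n+\la m\le P+P_*$. Fix $\zeta\in C_c^\infty$ with $0\le\zeta\le1$.
Testing \eqref{zeq} with $\zeta^2z_{\pm1}$ gives
$\int\zeta^2(2P-\mu n-\la m)\le\int|\na\zeta|^2n$. Hence
\begin{equation}\label{cacc}
\int\zeta^2P\le P_*\int\zeta^2+O(n_*).
\end{equation}
From $\ip\zeta{H\zeta}\ge0$ we get $0\le\int\zeta^2(n_*-n)=O(1/c_n)=o(n_*)$.
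Then \eqref{cacc} yields $\int\zeta^2m^2\le(y^2+o(1))\,n_*^2\int\zeta^2$, and so
\[
1-M\ge\int\zeta^2(n-m)\ge(1-y-o(1))\,n_*\int\zeta^2 .
\]
Since $\int\zeta^2$ can be arbitrarily large, $(1-M)/n_*\to\infty$.

Let $B_r$ be the ball of radius $r$ about $0$, and fix a small $\ve>0$. Choose
smooth $\zeta,\chi$ with values in $[0,1]$ such that $\zeta=1$ on $B_{1-\ve}$,
$\zeta=0$ outside $B_1$, $\chi=0$ on $B_1$, and $\chi=1$ outside $B_{1+\ve}$.
Put $U=\sqrt{P_*/c_n}=(\mu+q_*)/(2c_n)$, which is comparable to $n_*$. Consider
\[
u_0=\sqrt U\,\zeta,\qquad u_{\pm1}=t_{\pm1}\,\chi z_{\pm1},
\]
with constants $t_j>0$ chosen so that $\bu\in\A_M$. Then
$t_j^2-1=O(n_*/\|z_j\|^2)=o(1)$.

We evaluate \eqref{idz}. First, $u_0w\equiv0$. The terms
$\ip{u_j}{H_ju_j}=t_j^2\int z_j^2|\na\chi|^2$ and $\int(|\na u_0|^2+Vu_0^2)$
are $O(n_*)=o(\mu n_*)$. The remaining terms contribute $O(\ve\mu n_*)$ on the
shell $B_{1+\ve}\setminus B_{1-\ve}$. Outside $B_{1+\ve}$ they contribute at
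most
\[
Cc_n\sum_j(t_j^2-1)^2\int z_j^4\le C\mu\sum_j\frac{n_*^2}{\|z_j\|^2}=o(\mu n_*).
\]
On $B_{1-\ve}$ their integrand is
\[
c_n(U-n)^2+c_sm^2+(2c_nn-\mu)U=c_nU^2-\mu U+P .
\]
Now use \eqref{cacc} and $c_nU^2-\mu U+P_*=q_*U$. We obtain
\[
\E_0[\bu]-\E_0[\bz]\le\big(q_*+C\ve\mu+o(\mu)\big)\|u_0\|^2,
\]
with $C$ independent of $\ve$. By \eqref{quot}, $q_c\le q_*+o(\mu)$. The
reverse inequality is in Proposition \ref{bounds}.
\end{proof}

\begin{proof}[Proof of \textup{(i)}]
For fixed $c_n$, the number $y\le M$ is continuous in $M$, because
$\mu\pm\la=e(2c_nn\pm2c_sm)$. Also $n_*\ge\int n^2$ stays away from $0$ as
$M\to1$, so we can pick $M$ with $1-M\le n_*$. If $y<1/2$ at this $M$ along a
sequence $c_n\to\infty$, Claim \ref{drop} would be violated. Hence for all
large $c_n$ there is $M$ with $y=1/2$. At this $M$, Claim \ref{drop} and
\eqref{gap} give $q_c<\La_+$ for large $c_n$. Both sides are continuous in $M$,
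and Theorem \ref{T1}(i) applies.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Fix $M$. Claim \ref{drop} applies because $y\le M<1$. By \eqref{gap} and
$q_*=\mu(\sqrt{1+\ga y^2}-1)$, it suffices to bound $y$ away from $0$.

Let $R=c_n^{1/(p+3)}$. A trial state spread over $B_R$ gives
$\E_0[\bz]\le CR^p$. Hence $\mu\le2\E_0[\bz]\le CR^p$ and
$\int|x|^pn\le CR^p$. So there is $C_1$, independent of $c_n$, with
$\int_{B_{C_1R}}m\ge M/2$. Since $H\ge0$,
\[
0\le\sum_{j=\pm1}\ip{z_j}{Hz_j}=\la M-2c_s\int m^2 .
\]
Thus $\la\ge c\,c_nR^{-3}=cR^p$, and $y=\la/(\ga\mu)$ is bounded below.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
By the proof of (ii), every sequence $c_n\to\infty$ has a subsequence along
which $R^{-p}(\mu,\la)\to(\mu_0,\la_0)$ with $\mu_0,\la_0>0$. By \eqref{id},
$\bz$ minimizes $\E_0-\mu\mathcal N-\la\mathcal M$ over all states with
$u_0\equiv0$. In terms of the densities $\hat n=R^3n(R\,\cdot)$ and
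$\hat m=R^3m(R\,\cdot)$, this functional equals $R^p$ times
\[
R^{-p-2}\,(\text{kinetic energy})+\int\big\{\hat n^2+\ga\hat m^2
+(V-R^{-p}\mu)\hat n-R^{-p}\la\hat m\big\}.
\]
In the limit, the integrand is minimized pointwise over $|\hat m|\le\hat n$ by
\[
n_0=\max\Big\{0,\ \frac{\mu_0-V}2,\ \frac{\mu_0+\la_0-V}{2+2\ga}\Big\},\qquad
m_0=\min\Big\{n_0,\ \frac{\la_0}{2\ga}\Big\}.
\]
Compare $\bz$ with smooth approximations of this pair. Uniform convexity then
gives $(\hat n,\hat m)\to(n_0,m_0)$ in $L^2$. As $\int V\hat n$ is bounded, no
mass escapes, so $\int n_0=1$ and $\int m_0=M$.

The condition $\int n_0=1$ determines $\mu_0$ as a nonincreasing function of
$\la_0$. Hence $\la_0$ determines $M$. Take a common subsequence for
$M_1<M_2$. Adding the two minimality inequalities for the limit functionals
gives $\la_0(M_1)\le\la_0(M_2)$, and equality is impossible. Finally, by (ii),
\[
R^{-p}q_c\to\sqrt{\mu_0^2+\la_0^2/\ga}-\mu_0 .
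\]
This limit is strictly increasing in $\la_0$ and decreasing in $\mu_0$, so it
is larger at $M_2$ than at $M_1$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

We use double wells with weak tunnelling. The reduction of such problems to two
modes is a familiar device; see for example \cite{KKSW}.

Fix $a,b>0$ with $a^2+b^2=1$, and numbers $I_A,I_B>0$. Let $g_A,g_B$ be
$L^2$-normalized Gaussians centred at $x_A=(R,0,0)$ and $x_B=-x_A$, with widths
chosen so that $\int g_i^4=I_i$. Put
\[
\Phi=ag_A+bg_B,\qquad V_R=\Delta\Phi/\Phi,\qquad T_R=-\Delta+V_R .
\]
The potential $V_R$ is smooth. At each point it is a convex combination of the
harmonic potentials $\Delta g_i/g_i$. So it satisfies (A1) after adding a
constant, which changes neither the ground states nor $q_c$ and $\La_\pm$. The
lowest eigenvalue of $T_R$ is $0$. Let $h=h_R>0$ be the second one, and put
\[
\mathsf T=\begin{pmatrix}b^2&-ab\\-ab&a^2\end{pmatrix}.
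\]

\begin{lem}\label{wells}
As $R\to\infty$ we have $h\to0$, and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose $\|f_R\|\le1$ and $\ip{f_R}{T_Rf_R}=O(h)$. Then along a
subsequence $f_R=f^Ag_A+f^Bg_B+o(1)$ in $H^1$ for some $(f^A,f^B)\in\R^2$, and
\[
\liminf h^{-1}\ip{f_R}{T_Rf_R}\ge(bf^A-af^B)^2 .
\]
For every $(f^A,f^B)$ there is a family $f_R=f^Ag_A+f^Bg_B+o(1)$ along which
$h^{-1}\ip{f_R}{T_Rf_R}$ converges to this value.
\item If $U_R=U^Ag_A^2+U^Bg_B^2+o(1)$ in $L^2$, then
$h^{-1}\inf\spec(T_R+hU_R)$ converges to the lowest eigenvalue of
$\mathsf T+\diag(I_AU^A,I_BU^B)$.
\end{enumerate}
\end{lem}

The proof is in the appendix. We study the trap $V_R$ with couplings
$(hc_n,hc_s)$. This is enough, because the substitution
$\bu\mapsto h^{3/2}\bu(h\,\cdot)$ turns this problem into the one with trap
$h^2V_R(h\,\cdot)$ and couplings $(c_n,c_s)$, and multiplies $q$ by $h^2$.

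By Lemma \ref{wells}(a) and $H^1\subset L^4$, the limit of $\E_0/h$ is the
two-site energy
\[
\mathsf E[\xi]=|b\xi^A-a\xi^B|^2+I_AQ(\xi^A)+I_BQ(\xi^B),\qquad\xi^A,\xi^B\in[0,\infty)^3,
\]
where $Q$ is the polynomial \eqref{quartic}. More precisely, admissible states
with $\E_0=O(h)$ are of the form $\xi^Ag_A+\xi^Bg_B+o(1)$ along a subsequence.
The limit $\xi$ satisfies the constraints, and
$\liminf\E_0/h\ge\mathsf E[\xi]$. Conversely, every such $\xi$ is the limit of
states with exactly the same component masses and
$\E_0/h\to\mathsf E[\xi]$. To obtain them, take absolute values of the
functions in (a) and renormalize.

\begin{proof}[Proof of \textup{(i)}]
Fix $\theta\in(0,1-M_2)$. For small $\eta>0$ choose
\[
I_A=\frac1{2c_n\theta},\qquad I_B=\eta,\qquad b=\eta^{3/2},
\]
and put $J=ab$. Thus $A$ will be a dense well weakly attached to a dilute well
$B$. Let $M\in\{M_1,M_2\}$.

First let $R\to\infty$ with $\eta$ fixed. Along a subsequence, $\bz^M$
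converges to a minimizer $\xi$ of $\mathsf E$ among 2C states. Let $n^i,m^i$ be
its densities at site $i$. By Lemma \ref{wells}(b), the numbers $\mu/h$,
$\la/h$ and $\La_\pm/h$ have limits $\hat\mu$, $\hat\la$ and $\hat\La_\pm$. Put
$\mathsf H=\mathsf T+\diag(2c_nI_in^i)-\hat\mu$. Then $\hat\La_\pm$ is the
lowest eigenvalue of
\begin{equation}\label{mat}
\mathsf H+\diag\big(I_iW_\pm(n^i,m^i)\big).
\end{equation}
By (a) and (b), the vectors $(\xi^A_{\pm1},\xi^B_{\pm1})$ minimize the limiting
Rayleigh quotients of \eqref{zeq}. Hence, with $i'$ denoting the other site,
\begin{equation}\label{two}
\big(\mathsf H_{ii}\pm(2c_sI_im^i-\hat\la)\big)\xi^i_{\pm1}=J\xi^{i'}_{\pm1}.
\end{equation}

Now let $\eta\to0$. On 2C states satisfying the constraints,
\[
\mathsf E=1-\frac\theta2+\frac{(n^A-\theta)^2}{2\theta}+c_sI_A(m^A)^2+O(\eta).
\]
Since $M<1-\theta$, the values $n^A=\theta$, $m^A=0$ are admissible. So every
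minimizer satisfies $n^A\to\theta$, $m^A\to0$, $n^B\to1-\theta$ and $m^B\to M$.
In particular, the four numbers $\xi^i_{\pm1}$ have positive limits. Then
\eqref{two} gives
\[
2c_sI_im^i-\hat\la=O(J),\qquad
\mathsf H_{ii}=\frac J2\sum_\pm\frac{\xi^{i'}_{\pm1}}{\xi^i_{\pm1}}=O(J).
\]
Taking $i=B$ yields $\hat\la=O(\eta)$, and then $i=A$ yields $m^A=O(\eta)$.

Recall that $W_\pm$ are comparable to $m^2/n$. The first diagonal entry of
\eqref{mat} is therefore $\mathsf H_{AA}+O(\eta^2)$, and the second is at least
$c\eta$. The off-diagonal entries equal $-J$, and $J^2/\eta=O(\eta^2)=o(J)$.
Consequently $\hat\La_\pm=\mathsf H_{AA}+o(J)$, that is,
\[
\frac{\hat\La_\pm}J\to
\bigg(\frac{1-\theta+\sqrt{(1-\theta)^2-M^2}}{2\theta}\bigg)^{1/2}.
\]
This limit is strictly decreasing in $M$. Fix $\eta$ so small that
$\hat\La_-(M_1)>\hat\La_+(M_2)$, and then take $R$ large in the subsequence. By
Proposition \ref{bounds},
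\[
q_c(M_1)\ge\La_-(M_1)>\La_+(M_2)\ge q_c(M_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $\tau=\min\{M,1-M\}/2$. Choose $a=b$ and $I_A=I_B=I>1/(2c_s\tau^2)$. Then
$V_R$ is even. When $\xi_{-1}=0$ we have $Q(\xi)=(c_n+c_s)|\xi|^4-c_s\xi_0^4$.
So the symmetric two-site state with $\xi_{-1}=0$ has energy
\[
E_{\rm sym}=\tfrac I2\big[c_n+c_s-c_s(1-M)^2\big].
\]
Consider instead the state with $\xi_{-1}=0$, $\xi_0^2=(1-M)/2\pm\tau$ and
$\xi_1^2=M/2\mp\tau$, with opposite signs at the two sites. Since
$\mathsf T\le1$, its energy is at most
\[
E':=E_{\rm sym}+1-2Ic_s\tau^2<E_{\rm sym}.
\]

Suppose there are even ground states $\bu$ along a sequence with $R\to\infty$
and $q/h\to\infty$. On $\A_M$ we have $\E_q=\E_0+qM+2q\|u_{-1}\|^2$. Comparison
with the state above gives
\[
\E_0[\bu]+2q\|u_{-1}\|^2\le h(E'+o(1)).
\]
Thus $u_{-1}\to0$, and a subsequence converges to the symmetric two-site state.
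This gives $E_{\rm sym}\le E'$, a contradiction. Hence, for large $R$, no
ground state is even once $q/h$ is large. The reflection of a ground state is
then a second one.
\end{proof}

\subsection{Some additional issues}

\subsubsection{Sharpness of the bounds}

Neither $\La_+$ nor $\La_-$ can be improved by a constant factor. The first
equals $q_c$ in Theorem \ref{T2}, and the second is asymptotic to $q_c$ in
Theorem \ref{T3}(ii). The number $\La_+$ is the value of $q$ at which $\bz$
becomes linearly unstable to the middle component. A numerical continuation
from $\bz$ detects this value. In the regime of Theorem \ref{T3}(ii) it
therefore overestimates the ground-state threshold.

\subsubsection{The harmonic trap}

The traps in Theorem \ref{T4} are double wells. For a harmonic trap we have
proved monotonicity of $q_c$ for weak spin interaction, and for each fixed pair
$M_1<M_2$ at sufficiently strong interaction. We have not proved it for all
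couplings. Outside the regime of Theorem \ref{T2}, we also do not know whether
ground states in a harmonic trap are unique for $q>q_c$, or whether $q_c$ is
better than continuous.

\section*{Appendix: Proof of Lemma \ref{wells}}
\addcontentsline{toc}{section}{Appendix: Proof of Lemma \ref{wells}}

Write $V_i=\Delta g_i/g_i=\kappa_i^2|x-x_i|^2-3\kappa_i$. The operator
$-\Delta+V_i$ has lowest eigenvalue $0$, with eigenfunction $g_i$, and second
eigenvalue $2\kappa_i$. We have
\[
V_R=\frac{ag_AV_A+bg_BV_B}\Phi\ge\min\{V_A,V_B\}\ge-C .
\]
Moreover,
\[
\ip{g_A}{T_Rg_A}=\int(V_R-V_A)g_A^2\le\frac ba\int g_Ag_B\,|V_B-V_A|\to0,
\]
and the same holds for $g_B$. Since $\ip{g_A}{g_B}\to0$, the min-max principle
gives $h\to0$.

Choose a partition $\chi_A^2+\chi_B^2+\chi_0^2=1$ with gradients $O(R^{-1/2})$,
such that $\chi_i=1$ on $B(x_i,\sqrt R)$ and $\chi_i=0$ outside
$B(x_i,2\sqrt R)$ for $i=A,B$. For large $R$ we have $V_R\ge V_i$ on the
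support of $\chi_i$, and $V_R\ge cR$ on the support of $\chi_0$. The IMS
localization formula gives
\[
\ip f{T_Rf}\ge c\|f\|^2-2\kappa_A\ip f{\chi_Ag_A}^2-2\kappa_B\ip f{\chi_Bg_B}^2 .
\]
So the third eigenvalue of $T_R$ is at least $c$. Let $\Pi$ be the projection
onto the first two eigenfunctions. As $T_R\ge-\Delta-C$, we obtain
\[
\|f-\Pi f\|_{H^1}^2\le C\ip f{T_Rf}.
\]
Applied to $g_A$ and $g_B$, this shows that the range of $\Pi$ approaches their
span in $H^1$. The first normalized eigenfunction is $ag_A+bg_B+o(1)$. Up to
sign, the second is therefore $\Phi'=bg_A-ag_B+o(1)$. Finally
$\ip f{T_Rf}\ge h\ip f{\Phi'}^2$, with equality on the range of $\Pi$. This
proves (a).

For (b), the families at the end of (a) give the upper bound. If $f$ is the
normalized lowest eigenfunction of $T_R+hU_R$, then
\[
\ip f{T_Rf}\le Ch\big(1+\|f\|_{L^4}^2\big)\le Ch\big(1+\ip f{T_Rf}\big).
\]
Hence $\ip f{T_Rf}=O(h)$, and (a) gives the lower bound. \qed

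\end{document}
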